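\documentclass{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\calGU}{\mathcal{G}_{U}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{\bf ARBITRARILY ACCURATE UNIVERSAL QUANTUM GATES THROUGH
MIRROR-SYMMETRIZED RAPID PASSAGE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations by Li and Gaitan indicate that twisted rapid passage can drive a
universal gate set $\calGU$ with error probability $P_{e}<10^{-4}$, provided
certain parameters are held to four or five significant figures. It is proved
here that sequences built from one sweep and its mirror image, together with an
Ising coupling, implement every gate in $\calGU$ with $P_{e}\leq\eps$ for
\textit{any} $\eps>0$. The sweep propagator and the coupling may be unknown,
within windows that do \textit{not} shrink with $\eps$. With $L=\ln(1/\eps)$, a
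one-qubit gate takes $O(L)$ sweeps, which is optimal, and the two-qubit gate
takes $L^{1+o(1)}$ operations, which is optimal in the exponent. If unknown
static detunings and the coupling also act during the sweeps, $O(L^{2})$
operations suffice for every gate. As an example, $18$ sweeps give any one-qubit
gate with $P_{e}\leq 1.7\times10^{-6}$ when all three dimensionless sweep
parameters are uncertain by $10\%$.
\end{abstract}

\section{Introduction}
\label{sec1}

Fault-tolerant quantum computing needs a universal set of gates whose error
probabilities $P_{e}$ lie below an accuracy threshold \cite{ft1,ft2}, often
taken to be about $10^{-4}$. Li and Gaitan \cite{lg} reached this figure in
simulations of twisted rapid passage (TRP). Their universal set $\calGU$
contains the Hadamard and NOT gates and modified phase, $\pi/8$, and
controlled-phase gates. Their one-qubit gates need the twist strength to five
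significant figures. Their two-qubit gate needs two system parameters to four
figures, as well as $10^{4}$ instantaneous symmetrizing pulses. Ref.~\cite{lg2}
later traded some fidelity for robustness, and Ref.~\cite{pg} lowered the errors
using neighboring optimal control. These results are numerical, and each reaches
a fixed accuracy near a tuned operating point.

Composite pulses offer higher-order protection. When only the pulse amplitude is
wrong, any order can be reached \cite{bhc}, with a length linear in the order
\cite{lyc1,lyc2}. Universal composite pulses allow an arbitrary error in the
pulse propagator, but have been developed for transition probabilities
\cite{genov,half} and $z$-rotations \cite{phase}. Ref.~\cite{tv} gives NOT and
Hadamard gates of fixed lengths that compensate amplitude and detuning errors
together. The best explicit arbitrary-order scaling known to us for a
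non-diagonal gate with simultaneous errors is that of Jones \cite{jones}. It
uses $9^{k}$ pulses for order $3^{k}$, so its length is quadratic in the order,
and it applies only to $\pi$ pulses. An uncertain coupling can be compensated if
accurate one-qubit gates are supplied \cite{ising,cvk,liu}, and these gates can
themselves be composite \cite{tmb}, in which case the two lengths multiply.

In this paper we construct TRP sequences that achieve $P_{e}\leq\eps$ for all of
$\calGU$, uniformly over fixed windows of systematic error. Writing
$L=\ln(1/\eps)$, we prove the following. (1)~If a sweep and its mirror image
suffer the same distortion, any one-qubit gate can be made with $O(L)$ sweeps.
All three parameters of the sweep propagator may be unknown. (2)~In the same
setting, with an unknown coupling, the modified controlled-phase gate takes
$L^{1+o(1)}$ operations, \textit{counting} the sweeps inside all one-qubit
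gates. (3)~If unknown detunings and the coupling are always on, every gate takes
$O(L^{2})$ operations. (4)~No scheme with bounded controls can do better than
order $L$. Thus (1) extends linear scaling from one error parameter to a general
$SU(2)$ error, (2) removes the quadratic cost of concatenation, and (3) extends
Jones' scaling from the NOT gate to a universal set on coupled qubits. All
results are analytic.

Section~\ref{sec2} reviews TRP and defines the error models. Section~\ref{sec3}
develops the symmetrization procedures, and Section~\ref{sec4} applies them to
$\calGU$ and proves the lower bound. Section~\ref{sec5} compares the results
with earlier work and describes their limitations.

\section{Twisted Rapid Passage}
\label{sec2}

Section~\ref{sec2.1} records the two properties of TRP that we use, and
Section~\ref{sec2.2} specifies the errors to be corrected. We set $\hbar=1$,
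write $X,Y,Z$ for the Pauli matrices, and use $\|\cdot\|$ for the operator norm.

\subsection{TRP Essentials}
\label{sec2.1}

A TRP sweep with quartic twist \cite{fg,lg} has the Hamiltonian
\begin{equation}
H(t)=-\boldsymbol{\sigma}\cdot\bfF(t)
    =-at\,Z-b\cos\phi(t)\,X-b\sin\phi(t)\,Y ,
\label{ham}
\end{equation}
where $\phi(t)=Bt^{4}/2$ and $|t|\leq T_{0}/2$. Its resonances lie at
$t=0,\pm\sqrt{a/B}$. Let $U\in SU(2)$ be its propagator in the eigenbasis of $Z$.

First, adding a constant to $\phi$ conjugates $U$ by a $z$-rotation. A rotation
$e^{i\theta Z}$ can therefore be applied by offsetting the phase of all later
sweeps \cite{mckay}. As is usual for composite pulses, we take these offsets to
be exact.

Second, define the \textit{mirror sweep} by $(a,B)\rightarrow(-a,-B)$. Its
Hamiltonian equals both $H(-t)^{T}$ and $XH(t)X$. Transposition reverses a
time-ordered product, so its propagator is
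\begin{equation}
U_{\rm mirror}=U^{T}=XUX .
\label{mirror}
\end{equation}
If a static term proportional to $Z$ is added to both sweeps, the first equality
survives and the second in general does not.

\subsection{Error Models}
\label{sec2.2}

Errors are unknown, but constant during a gate. Each qubit has its own control
line and its own errors, and one qubit is swept at a time. The Ising Hamiltonian
and its propagator over a fixed time $t_{c}$ are
\begin{equation}
H_{0}=-\delta_{1}Z_{1}-\delta_{2}Z_{2}-JZ_{1}Z_{2},\qquad D=e^{-iH_{0}t_{c}} .
\end{equation}
We require only that, for some known $y_{1}>0$,
\begin{equation}
\sin\left[2(J\pm\delta_{1})t_{c}\right]\geq y_{1} .
\label{winJ}
\end{equation}
Any compact range of parameters with $|\delta_{1}|<J$ meets this condition for a
suitable $t_{c}$. For $V\in SU(2)$, let
\begin{equation}
y(V)=\tfrac12\,{\rm Tr}\left(Y\,VZV^{-1}\right)
\end{equation}
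be the $y$-component of the Bloch vector of $V|0\rangle$.

In \textit{Model I}, $H_{0}$ is off during the sweeps, as in the one-qubit
simulations of Ref.~\cite{lg}. The propagator $U$ is an arbitrary element of
$SU(2)$ with
\begin{equation}
y(U)\geq y_{0}
\label{winI}
\end{equation}
for some known $y_{0}>0$, and we can apply $U$, $U^{T}$, $XUX$, and $XU^{T}X$.
For errors in $(a,b,B,T_{0})$, Eq.~(\ref{mirror}) shows that the sweep and its
mirror supply all four. For a general waveform, $U^{T}$ comes from playing it
backwards with $\phi\rightarrow-\phi$, and $XUX$ from reversing the signs of
$\phi$ and $F_{z}$. Any nominal sweep with transition probability strictly
between $0$ and $1$ has $y(U)>0$ after a phase offset.

In \textit{Model II}, $H_{0}$ is always on. A sweep of qubit~1 conserves
$Z_{2}$. In the \textit{sector} $Z_{2}=s=\pm1$ it applies some $U_{s}\in SU(2)$,
times the phase $e^{is\delta_{2}T_{0}}$. The mirror sweep applies $U_{s}^{T}$
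with the same phase, and no other symmetry is assumed. We require
\begin{equation}
y(U_{s})\geq\sqrt{24}/5\qquad(s=\pm1),
\label{winII}
\end{equation}
and likewise for qubit~2. That is, the Bloch vector must land within an angle
$\arcsin(1/5)$ of $\hat{\mathbf y}$.

The \textit{length} of a sequence is the number of sweeps and factors $D$ that
it contains. A \textit{word} is a product of sweeps and $z$-rotations of qubit~1
and factors $D$. In sector $s$ a word acts as an element of $SU(2)$ times a
phase $e^{is\zeta}$. We suppress this phase until Section~\ref{sec4}, where it
is removed by an echo. In both models the transpose of a word is a word of the
same length.

For an applied gate $U_{a}$ and a target $U_{t}$, the worst-case error
probability obeys
\begin{equation}
P_{e}=\max_{\psi}\left(1-|\langle\psi|U_{t}^{\dagger}U_{a}|\psi\rangle|^{2}\right)
\leq\|U_{a}-e^{i\chi}U_{t}\|^{2}
\label{Pe}
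\end{equation}
for every $\chi$. This holds because the bracket is the squared distance from
$U_{a}|\psi\rangle$ to the line spanned by $U_{t}|\psi\rangle$.

\section{Mirror-symmetrized Evolution and TRP}
\label{sec3}

Ref.~\cite{lg} symmetrizes the Hamiltonian over many short subintervals,
following Ref.~\cite{zan}. We symmetrize whole propagators, which gives exact
identities. Section~\ref{sec3.1} reduces gate construction to driving the single
number $y(V)$ to $\pm1$. Sections~\ref{sec3.2} and \ref{sec3.3} give two ways of
doing so. Both preserve the sign of $y$, which is what will produce the
two-qubit gate.

\subsection{From States to Gates}
\label{sec3.1}

Every $V\in SU(2)$ satisfies
\begin{equation}
V^{-1}=YV^{T}Y=ZXV^{T}XZ .
\label{inv}
\end{equation}
The product $G=V^{T}V$ is a symmetric element of $SU(2)$, so it has the form
\begin{equation}
G=\begin{pmatrix}u&iy\\ iy&\bar u\end{pmatrix},\qquad
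y\in\mathbb{R},\qquad x\equiv|u|=\sqrt{1-y^{2}} .
\label{G}
\end{equation}
Eq.~(\ref{inv}) gives $V^{-1}YV=YG$, and hence
$y(V)=\frac12{\rm Tr}(ZYG)=y$. For $s=\pm1$ define the \textit{defect}
\begin{equation}
\eta_{s}(V)=\|VZV^{-1}-sY\|=\|G-isX\|=\sqrt{2(1-sy)} .
\label{defect}
\end{equation}
Note that $x\leq\eta_{s}$, and that $\eta_{s}\leq\sqrt2\,x$ when $sy\geq0$.
Changing $V$ by $\eps'$ in norm changes $y$ and $\eta_{s}$ by at most $2\eps'$.
Since $Ve^{i\theta Z}V^{-1}=\cos\theta+i\sin\theta\,VZV^{-1}$, we have
\begin{equation}
\|Ve^{i\theta Z}V^{-1}-e^{is\theta Y}\|\leq\eta_{s}(V) .
\label{rot}
\end{equation}
A word with small defect thus converts $z$-rotations into $y$-rotations. The
idea of building a full rotation from a state transfer and its reverse is due to
Luy et al.\ \cite{luy}.

\subsection{Symmetrization with Flips}
\label{sec3.2}

Suppose that $G^{X}=XGX$ can be applied. Let $n\geq2$ be even, and set
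\begin{equation}
c_{k}=4^{-k}\binom{2k}{k},\qquad Q(x)=\sum_{k=0}^{n}c_{k}x^{2k},\qquad
q_{n}(y)=y\sum_{k=0}^{n}c_{k}(1-y^{2})^{k} .
\end{equation}
We show that there are angles $\varphi_{1},\ldots,\varphi_{n}$, depending only
on $n$, for which
\begin{equation}
S_{n}(V)=V\,e^{i\varphi_{n}Z}G^{X}\,e^{i\varphi_{n-1}Z}G\cdots
e^{i\varphi_{2}Z}G^{X}\,e^{i\varphi_{1}Z}G
\label{Sn}
\end{equation}
satisfies, for \textit{every} $V\in SU(2)$,
\begin{equation}
y\big(S_{n}(V)\big)=q_{n}\big(y(V)\big) .
\label{key}
\end{equation}
The polynomial $q_{n}$ is the maximally flat response used for pure amplitude
errors in Ref.~\cite{lyc2}. The point of Eq.~(\ref{key}) is that the other two
parameters of $V$ drop out exactly.

We use Theorem~1 of Ref.~\cite{wdl}, in the case of odd degree. Let $p$ be an
odd complex polynomial of degree $2n+1$. Let $Q$ be an even real polynomial of
degree $2n$ with positive leading coefficient, and suppose that
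$|p|^{2}+(1-x^{2})Q^{2}=1$ on $[-1,1]$. Then there are angles
$\varphi_{0},\ldots,\varphi_{2n+1}$ with $\varphi_{2n+1-j}=\varphi_{j}$ such that
\begin{equation}
e^{i\varphi_{0}Z}\prod_{j=1}^{2n+1}\left(We^{i\varphi_{j}Z}\right)=
\begin{pmatrix}p(x)&iyQ(x)\\ iyQ(x)&\overline{p(x)}\end{pmatrix},
\qquad W=x+iyX ,
\label{qsp}
\end{equation}
where $y=\sqrt{1-x^{2}}$. The proof given there is constructive. Conjugating by
$Z$ shows that Eq.~(\ref{qsp}) also holds for $y=-\sqrt{1-x^{2}}$.

We must check that our $Q$ has a partner $p$. Put $z=x^{2}$. Then $Q$ is the
degree-$n$ Taylor polynomial of $(1-z)^{-1/2}$, so
\begin{equation}
1-(1-z)Q^{2}=z^{n+1}r(z)
\label{rdef}
\end{equation}
for a real polynomial $r$ of degree $n$. The left side is positive for $0<z<1$
because all $c_{k}>0$, and it is plainly positive for $z\geq1$. For $z<0$ it
equals $1-q_{n}(y)^{2}$ with $y=\sqrt{1-z}>1$. The relation
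$2kc_{k}=(2k-1)c_{k-1}$ gives $q_{n}'(y)=(2n+1)c_{n}(1-y^{2})^{n}$, which is
non-negative as $n$ is even. Thus $q_{n}(y)\geq q_{n}(1)=1$, and the left side
of Eq.~(\ref{rdef}) is non-positive, as is $z^{n+1}$. It follows that $r\geq0$
on the real line. Hence $r=|\rho|^{2}$ there, for a complex polynomial $\rho$ of
degree $n/2$, and $p(x)=x^{n+1}\rho(x^{2})$ has the required properties.

Now write $u=xe^{2i\alpha}$ in Eq.~(\ref{G}). Then
\begin{equation}
G=e^{i\alpha Z}We^{i\alpha Z},\qquad G^{X}=e^{-i\alpha Z}We^{-i\alpha Z} .
\end{equation}
Both matrices are symmetric. Therefore $S_{n}(V)^{T}S_{n}(V)$ is the alternating
product of $2n+1$ factors $G,G^{X},\ldots,G^{X},G$, separated by $z$-rotations
with angles $\varphi_{1},\ldots,\varphi_{n},\varphi_{n},\ldots,\varphi_{1}$. The
unknown $\alpha$ cancels between each pair of neighbors. What remains is the
matrix in Eq.~(\ref{qsp}), multiplied on \textit{both} sides by
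$e^{i(\alpha-\varphi_{0})Z}$. This leaves the off-diagonal entries unchanged,
which proves Eq.~(\ref{key}).

For $0<y\leq1$ we have $1-q_{n}(y)=y\sum_{k>n}c_{k}x^{2k}$. The $c_{k}$
decrease, so the sum is at most $x^{2n+2}\sum_{k\geq0}c_{k}x^{2k}=x^{2n+2}/y$.
It is also at most $c_{n+1}x^{2n+2}/y^{2}$. Since $q_{n}$ is odd, we conclude
that whenever $sy>0$,
\begin{equation}
\eta_{s}\big(S_{n}(V)\big)^{2}\leq
2\min\left(1,\frac{c_{n+1}}{|y|}\right)x^{2n+2} .
\label{Sbound}
\end{equation}

\subsection{Symmetrization without Flips}
\label{sec3.3}

In Model~II, $G^{X}$ is not available at the outset. Here we use half of a
nine-pulse pattern of the type introduced in Ref.~\cite{asbo} and nested in
Ref.~\cite{jones}. We need an explicit region of convergence for it, valid for
an arbitrary input. Let $\cos\omega=-1/4$ and
$G_{\psi}=e^{i\psi Z/2}Ge^{i\psi Z/2}$, which is $G$ with $u$ replaced by
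$ue^{i\psi}$. Define
\begin{equation}
R(V)=V\,G_{0}\,G_{\omega}\,G_{\pi}\,G_{-\omega} ,
\end{equation}
a word nine times as long as $V$. We show that if $x\leq1/5$, then
\begin{equation}
x\big(R(V)\big)\leq17x^{3},\qquad
{\rm sign}\,y\big(R(V)\big)={\rm sign}\,y(V) .
\label{Rbound}
\end{equation}

Write the $j$th factor of
\begin{displaymath}
R(V)^{T}R(V)=G_{-\omega}G_{\pi}G_{\omega}G_{0}G_{0}G_{0}G_{\omega}G_{\pi}G_{-\omega}
\end{displaymath}
as $iyX+{\rm diag}(u_{j},\bar u_{j})$, and expand. A term contributes to the
upper-left entry $u'$ only if it takes an odd number $\ell$ of diagonal parts.
Each diagonal part contributes $u_{j}$ or $\bar u_{j}$, according to whether an
even or odd number of $X$'s stands to its left. Put $w_{j}=u_{j}$ for odd $j$
and $w_{j}=\bar u_{j}$ for even $j$. Then
\begin{equation}
u'=\sum_{\ell\ {\rm odd}}(iy)^{9-\ell}\sum_{j_{1}<\cdots<j_{\ell}}
w_{j_{1}}\bar w_{j_{2}}w_{j_{3}}\cdots w_{j_{\ell}} ,
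\end{equation}
where
\begin{displaymath}
(w_{j})=(ue^{-i\omega},\,-\bar u,\,ue^{i\omega},\,\bar u,\,u,\,\bar u,\,
ue^{i\omega},\,-\bar u,\,ue^{-i\omega}) .
\end{displaymath}
Let $\Sigma_{j}=w_{1}+\cdots+w_{j}$. The $\ell=1$ sum is
$\Sigma_{9}=u(1+4\cos\omega)=0$. We also have $\Sigma_{3}=-u/2-\bar u$,
$\Sigma_{4}=-u/2$, and $\Sigma_{9-j}=-\Sigma_{j}$. Thus
$|\Sigma_{1}|,\ldots,|\Sigma_{8}|$ are at most $x$ times
$1,2,\frac32,\frac12,\frac12,\frac32,2,1$. The $\ell=3$ sum equals
$-\sum_{j=2}^{8}\Sigma_{j-1}\bar w_{j}\Sigma_{j}$, and so has modulus at most
$\frac{47}{4}x^{3}$. Counting the terms with $\ell\geq5$ gives
\begin{displaymath}
|u'|\leq\tfrac{47}{4}x^{3}+126x^{5}+36x^{7}+x^{9}\leq17x^{3}\qquad(x\leq1/5).
\end{displaymath}
For a fixed sign of $y$, the number $y(R(V))$ is a continuous function of $u$ on
the disc $|u|\leq1/5$. It never vanishes, since $|u'|<1$. At $u=0$ it equals
$y$, since $(\pm iX)^{9}=\pm iX$. This proves Eq.~(\ref{Rbound}).

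Each application of $R$ at least cubes $\sqrt{17}\,x$. Hence, if $x\leq1/5$ and
$sy>0$,
\begin{equation}
\eta_{s}\big(R^{k}(V)\big)\leq\left(\sqrt{17}/5\right)^{3^{k}} .
\label{Rk}
\end{equation}

\section{Results}
\label{sec4}

We now prove that every gate in $\calGU$ has a sequence with $P_{e}\leq\eps$
throughout the windows of Section~\ref{sec2.2}. The sequence depends only on the
model, the target, $\eps$, $y_{0}$, and $y_{1}$. As $\eps\rightarrow0$ its
length is:
\begin{enumerate}
\item $O(L)$ for any one-qubit gate in Model~I;
\item $O\big(L\,4^{\sqrt{\log_{2}L}}\big)=L^{1+o(1)}$ for the modified
controlled-phase gate in Model~I;
\item $O(L^{2})$ for all of these gates in Model~II.
\end{enumerate}
Section~\ref{sec4.1} treats the one-qubit gates, Section~\ref{sec4.2} the
two-qubit gate, and Section~\ref{sec4.3} the lower bound.

\subsection{One-qubit Gates}
\label{sec4.1}

Up to a global phase, any one-qubit target has the form
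$g=e^{i\beta Z}e^{i\theta Y}e^{i\gamma Z}$. By Eq.~(\ref{rot}), it lies within
$\eta_{+}(V)$ of
\begin{equation}
e^{i\beta Z}\,Ve^{i\theta Z}V^{-1}\,e^{i\gamma Z} .
\label{gate}
\end{equation}

For \textit{Model I}, take $V=S_{n}(U)$. Here $G^{X}=(XU^{T}X)(XUX)$ is applied
exactly by two sweeps, so $V$ has length $2n+1$. By Eq.~(\ref{inv}), the inverse
of each of the four available sweeps is an available sweep conjugated by $Z$.
Hence $V^{-1}$ is also an exact word of length $2n+1$. Eqs.~(\ref{Pe}),
(\ref{winI}), and (\ref{Sbound}) show that $N=4n+2$ sweeps implement $g$ with
\begin{equation}
P_{e}\leq2\min\left(1,\frac{c_{n+1}}{y_{0}}\right)\left(1-y_{0}^{2}\right)^{n+1} .
\label{main}
\end{equation}
This proves the first statement.

The procedure converges on the whole open set $y(U)>0$, and no procedure can
converge on a larger open set. Such a set would contain some $U$ with $y(U)<0$,
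together with $ZUZ$. Exchanging these two conjugates every one-qubit sequence by
$Z$, so no sequence can be close to the Hadamard gate for both.

For a concrete case, take the nominal values $bT_{0}=\pi/4$, $aT_{0}^{2}=0.2$,
and $BT_{0}^{4}=1.6$. This is a short, strongly non-adiabatic sweep containing
all three resonances. The angle between Bloch vectors driven by $\bfF(t)$ and by
$b\hat{\mathbf x}$ grows at a rate of at most
$2|\bfF-b\hat{\mathbf x}|\leq2|at|+2b|\phi|$. The angle $\vartheta$ between the
Bloch vector of $U|0\rangle$ and $\hat{\mathbf y}$ therefore obeys
\begin{equation}
\vartheta\leq\left|2bT_{0}-\frac{\pi}{2}\right|+\frac{aT_{0}^{2}}{2}
+\frac{bBT_{0}^{5}}{80} .
\label{angle}
\end{equation}
Let each of the three dimensionless parameters be wrong by up to $10\%$. Then
$\vartheta\leq0.2862$ and $\sin^{2}\vartheta<0.08$, so we may take
$y_{0}=\sqrt{0.92}$. Table~\ref{table1} lists the resulting bounds.

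\begin{table}[htb]
\caption{\label{table1}The bound (\ref{main}) for $y_{0}=\sqrt{0.92}$, rounded
up. It holds for every one-qubit gate at every point of the $\pm10\%$ window.}
\centering\smallskip
\begin{tabular}{|c|c|c|}
\hline
$n$ & Sweeps & Bound on $P_{e}$\\
\hline
2 & 10 & $3.4\times10^{-4}$\\
4 & 18 & $1.7\times10^{-6}$\\
6 & 26 & $9.2\times10^{-9}$\\
8 & 34 & $5.2\times10^{-11}$\\
\hline
\end{tabular}
\end{table}

For \textit{Model II}, take $V=R^{k}(U)$, of length $9^{k}$. By
Eqs.~(\ref{winII}) and (\ref{Rk}), $\eta_{+}(V)\leq\eta\equiv(\sqrt{17}/5)^{3^{k}}$
in both sectors. By Eq.~(\ref{defect}), $G=V^{T}V$ is within $\eta$ of $iX$.
Thus the word $-ZGV^{T}GZ$ is within $2\eta$ of $V^{-1}$. Using it in
Eq.~(\ref{gate}) gives a word $\Gamma_{1}(g)$, of length $6\cdot9^{k}$, that is
within $3\eta$ of $g$ in both sectors.

Restoring the sector phase, $\Gamma_{1}(g)$ approximates $g\otimes K_{2}$, where
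$K_{2}$ is an unknown $z$-rotation. The duration of $\Gamma_{1}(g)$ does not
depend on $g$, so neither does $K_{2}$. The same construction on qubit~2 gives
$\Gamma_{2}(g)$, which approximates $K_{1}\otimes g$. Since $XK_{j}XK_{j}=I$,
\begin{equation}
\big\|\Gamma_{1}(-igX)\,\Gamma_{2}(iX)\,\Gamma_{1}(iX)\,\Gamma_{2}(-iX)
-g\otimes I\big\|\leq12\eta .
\label{echo}
\end{equation}
Thus $24\cdot9^{k}$ sweeps give $P_{e}\leq144\,(17/25)^{3^{k}}$, and a length
$O(L^{2})$ suffices.

The window (\ref{winII}) can also be checked by hand. The static fields add at
most $2(|\delta_{j}|+|J|)T_{0}$ to Eq.~(\ref{angle}). For the sweep above,
parameter errors of $2\%$ and $(|\delta_{j}|+|J|)T_{0}\leq0.025$ give
$\vartheta<0.2<\arcsin(1/5)$.

\subsection{Modified Controlled-phase Gate}
\label{sec4.2}

The remaining target is
\begin{equation}
V_{cp}={\rm diag}(1,1,-1,1)
=e^{i\pi/4}\,e^{-i\pi Z_{1}/4}\,e^{i\pi Z_{2}/4}\,e^{-i\pi Z_{1}Z_{2}/4} .
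\label{Vcp}
\end{equation}
We will build one word that sends $|0\rangle$ toward $+\hat{\mathbf y}$ in
sector $s=+1$ and toward $-\hat{\mathbf y}$ in sector $s=-1$. For a word $V$
acting as $V_{s}$ in sector $s$, write $\eta(V)=\max_{s}\eta_{s}(V_{s})$. The
aim is $\eta(V)\leq e^{-L}$.

Once $V$ contains $D$, mirror sweeps no longer produce $G^{X}$. We write
$G^{X}=(iX)G(-iX)$ and replace each flip $\pm iX$ by a word from
Section~\ref{sec4.1} with norm error at most $\eps'$. Eq.~(\ref{Sn}) contains
$n$ flips. If $sy(V_{s})>0$ in both sectors, Eq.~(\ref{Sbound}) shows that the
resulting word $\tilde S_{n}(V)$ obeys
\begin{equation}
\eta\big(\tilde S_{n}(V)\big)\leq\sqrt2\,\max_{s}x(V_{s})^{n+1}+2n\eps' .
\label{step}
\end{equation}

We first need a starting word. The rotation $e^{i\pi Y/4}$ conjugates $Z$ into
$-X$, and $D$ acts in sector $s$ as $D_{s}=e^{i(\delta_{1}+sJ)t_{c}Z}$. Hence
\begin{displaymath}
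s\,y\big(D_{s}e^{i\pi Y/4}\big)=\sin\left[2(J+s\delta_{1})t_{c}\right]\geq y_{1} .
\end{displaymath}
Replacing $e^{i\pi Y/4}$ by a word with error $y_{1}/4$ leaves $sy\geq y_{1}/2$.
Now apply Eq.~(\ref{step}) once, with $n$ large and $\eps'$ small. In either
model this gives a word $V^{(0)}$ with $\eta(V^{(0)})\leq1/(2e)<1/5$, whose
length $N_{0}$ does not depend on $\eps$.

For \textit{Model II}, Eq.~(\ref{Rk}) applies in each sector. The word
$V=R^{k}(V^{(0)})$ reaches $\eta(V)\leq e^{-L}$ with $3^{k}=O(L)$, and so has
length $O(L^{2})$.

For \textit{Model I}, a single further use of Eq.~(\ref{step}) would need of
order $L$ flips, each of length of order $L$. We avoid this cost by working in
levels, with only the few flips in the outer levels made very accurate. This is
possible because Eq.~(\ref{key}) holds on all of $SU(2)$: each level corrects
the errors left by the cruder flips inside it, whatever their direction.

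Fix an odd $m=n+1\geq3$. Let $V^{(j+1)}=\tilde S_{n}(V^{(j)})$, using flips with
$\eps'=e^{-m^{j+1}}/(8m)$. Then $\eta(V^{(j)})\leq\frac12e^{-m^{j}}$ for all
$j$. This holds for $j=0$, and the inductive step follows from
Eq.~(\ref{step}) and $x\leq\eta$:
\begin{displaymath}
\eta(V^{(j+1)})\leq\left(\frac{\sqrt2}{8}+\frac14\right)e^{-m^{j+1}}
\leq\frac12\,e^{-m^{j+1}} .
\end{displaymath}
By Section~\ref{sec4.1}, each flip in this step has length at most $Cm^{j+1}$,
where $C$ depends only on $y_{0}$. The step uses $2m-1$ copies of $V^{(j)}$ or
its transpose, and $m-1$ flips. The lengths therefore satisfy
$N_{j+1}\leq2mN_{j}+Cm^{j+2}$. Dividing by $(2m)^{j+1}$ and summing over $j$ gives
\begin{equation}
N_{k}\leq(2m)^{k}\,(N_{0}+Cm) .
\label{Nk}
\end{equation}
Let $\nu=\sqrt{\log_{2}L}$ and $k=\lceil\nu\rceil$, so that
$2^{\nu-1}\leq L^{1/k}\leq2^{\nu}$. For large $L$, take $m$ to be the least odd
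integer with $m\geq L^{1/k}$. Then
\begin{displaymath}
L\leq m^{k}\leq L\left(1+2L^{-1/k}\right)^{k}=O(L),
\end{displaymath}
while $2^{k}$ and $m$ are both $O(2^{\nu})$. Thus $V=V^{(k)}$ has
$\eta(V)\leq e^{-L}$ and length $O(L\,4^{\nu})$.

The gate is assembled in the same way in both models. Form
$Ve^{i\pi Z/8}V^{-1}$, obtaining $V^{-1}$ from Eq.~(\ref{inv}) with two flips of
error $e^{-L}$. By Eq.~(\ref{rot}), with the sector phase restored, this word is
within $3e^{-L}$ of
\begin{displaymath}
\Lambda=e^{i\zeta Z_{2}}\,e^{i\pi Y_{1}Z_{2}/8}
\end{displaymath}
for some unknown $\zeta$. Conjugation by $Z_{1}X_{2}$ reverses $Z_{2}$ and fixes
$Y_{1}Z_{2}$. Therefore
\begin{equation}
e^{i\pi X_{1}/4}\,\Lambda\,(Z_{1}X_{2}\,\Lambda\,Z_{1}X_{2})\,e^{-i\pi X_{1}/4}
=e^{-i\pi Z_{1}Z_{2}/4} ,
\end{equation}
and Eq.~(\ref{Vcp}) turns this into $V_{cp}$. The four transverse one-qubit
gates here are made to accuracy $e^{-L}$ as in Section~\ref{sec4.1}, using
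Eq.~(\ref{echo}) in Model~II. The total norm error is $O(e^{-L})$, so
$P_{e}\leq\eps$ for small $\eps$. The sequence consists of four copies of $V$ or
$V^{T}$ and a fixed number of one-qubit gates. This completes the proof of the
second and third statements.

\subsection{Lower Bound}
\label{sec4.3}

A standard analytic-continuation argument shows that order $L$ is necessary.
Consider any control scheme with Hamiltonian $H_{a}(t)+\mu H_{b}(t)$. For a
one-qubit gate, $H_{b}$ is the transverse drive and $H_{a}$ is diagonal. For
$V_{cp}$, $H_{b}$ is the coupling and $H_{a}$ is a sum of one-qubit terms. No
bound is placed on $H_{a}$. Let $\calA=\int\|H_{b}\|\,dt$, and suppose that a
gate in $\calGU$ has $P_{e}\leq\eps$ for all $|\mu-1|\leq\kappa$, where
$0<\kappa<1$.

For a one-qubit gate, let $f(\mu)$ be the transition probability. Its target
value $f_{t}$ is $1/2$ for the Hadamard gate and $1$ for the other three, which
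are off-diagonal \cite{lg}. On the window, $|f-f_{t}|\leq\sqrt\eps$. For
$V_{cp}$, let $f=4|\psi_{00}\psi_{11}-\psi_{01}\psi_{10}|^{2}$, where $\psi$ is
the output for the input $|{+}{+}\rangle$. Here $f_{t}=1$, and
$1-f=\|\rho_{1}-I/2\|_{1}^{2}\leq4\eps$ on the window, with $\rho_{1}$ the
reduced state of qubit~1. In every case $f(0)=0$.

The propagator is an entire function of $\mu$, with norm at most
$e^{\calA|{\rm Im}\,\mu|}$. Continuing each squared modulus $|h(\mu)|^{2}$ as
$h(\mu)\overline{h(\bar\mu)}$ makes $f$ entire, with
$|f|\leq e^{4\calA|{\rm Im}\,\mu|}$. Put $\mu=1+\kappa(w+w^{-1})/2$, and let
$M(r)$ be the maximum of $|f-f_{t}|$ on $|w|=r$. The unit circle maps onto the
window, so $M(1)\leq4\sqrt\eps$. The point $\mu=0$ has
$|w|=r_{0}=(1+\sqrt{1-\kappa^{2}})/\kappa$, so $M(r_{0})\geq1/2$. On
$|w|=r_{0}^{2}$ we have $|{\rm Im}\,\mu|\leq2/\kappa$, so
$M(r_{0}^{2})\leq2e^{8\calA/\kappa}$. Hadamard's three-circles inequality,
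$M(r_{0})^{2}\leq M(1)M(r_{0}^{2})$, then gives
\begin{equation}
\calA\geq\frac{\kappa}{16}\left(L-10\ln2\right) .
\label{lower}
\end{equation}
Each sweep or factor $D$ adds a bounded amount to $\calA$. The length must
therefore grow at least linearly in $L$.

\section{Discussion}
\label{sec5}

We have shown that the accuracy of TRP gates need not be tied to the precision
of the sweep and system parameters. Ref.~\cite{lg} obtained $P_{e}<10^{-4}$ at
finely tuned values, and noted that its symmetrization could not make the
one-qubit gates robust. Here every gate in $\calGU$ reaches any accuracy over a
fixed window. The degeneracy-breaking term used in Ref.~\cite{lg}, whose
strength was one of its critical parameters, is not needed.
Table~\ref{table2} compares the lengths with the closest earlier constructions
known to us.

\begin{table}[htb]
\caption{\label{table2}Length needed for $P_{e}\leq e^{-L}$. Earlier results
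stated as an order of error cancellation are converted by taking the order
proportional to $L$. Eq.~(\ref{lower}) gives a lower bound of order $L$ in each
row.}
\centering\smallskip\small
\begin{tabular}{|l|l|c|}
\hline
Task & Earlier construction & This paper\\
\hline
One-qubit gates, Model I & $O(L)$, amplitude error only \cite{lyc1,lyc2} & $O(L)$\\
$V_{cp}$, Model I & $O(L^{2})$ by concatenation, strength errors only & $L^{1+o(1)}$\\
All of $\calGU$, Model II & $O(L^{2})$, $\pi$ pulses only \cite{jones} & $O(L^{2})$\\
\hline
\end{tabular}
\end{table}

Several ingredients are borrowed. They are the passage from state transfers to
rotations \cite{luy}, the flat polynomials and their phases \cite{lyc2,wdl}, and
the nested nine-pulse pattern \cite{asbo,jones}. Recursive use of such
polynomials appears in Ref.~\cite{mf}, and a sign polynomial is applied to an
unknown coupling in Ref.~\cite{liu}. To our knowledge, the new steps are the
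exact reduction (\ref{key}) of a general sweep error to one variable, the graded
flip accuracy that leads to Eq.~(\ref{Nk}), and the construction of a universal
set at quadratic cost under always-on detuning and coupling.

The results have limitations. A gate is now a sequence of sweeps, and the qubits
must be separately addressable, whereas Ref.~\cite{lg} drove both with one TRP
field. The phase offsets remain a precision resource, since an error $\Delta$ in
each angle can add $O(N\Delta)$ to the norm error of a length-$N$ sequence.
Decoherence, leakage, drift during a gate, and violations of the assumed mirror
relations are not corrected. In particular, a static detuning during the sweeps
calls for Model~II. The one-qubit sequences of Table~\ref{table1} are short, but
the constants for $V_{cp}$ and for Model~II are large and have not been
optimized. At moderate accuracy, numerically designed sequences such as those of
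Ref.~\cite{tv} can be shorter than our Model~II sequences.

Two questions remain open. One is whether the factor $4^{\sqrt{\log_{2}L}}$ can
be removed from the length of $V_{cp}$ in Model~I. The other is the optimal
exponent of $L$ in Model~II, which our results place between $1$ and $2$.

\end{document}
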